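\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gm}{\mathbf{G}_m}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\D}{\Delta}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\clb}{\overline{\mathrm{cl}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
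\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\title{The Chow rings of $Spin(9)$, $Spin(10)$, $Spin(11)$ and $Spin(12)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integral Chow ring of $B\Spin_n$, with its torsion and its products, for $7\le n\le 12$. It is a split square-zero extension of an explicit subring of the integral cohomology by an explicit module. The range is optimal: for every $n\ge 13$ the cycle map has no multiplicative section over its image.
\end{abstract}

\section{Introduction.}

Totaro \cite{To1} attached a Chow ring $CH^*BG$ to every linear algebraic group $G$. For the spin groups this ring has proved hard to compute. Guillot \cite{Gu} described it for $\Spin_7$, localized at $2$, by sixteen relations involving two undetermined constants, and exhibited a class of codimension $3$ which vanishes in cohomology. Molina Rojas \cite{Mo} treated $\Spin_8$. For larger $n$ the published computations concern the quotient by torsion, which Karpenko \cite{Ka1} found for $n=9,11,12$ and Baek \cite{Ba} for $n=10$. On the torsion there are conditional results of Yagita \cite{Ya}, based on the Brown--Peterson computations of \cite{KY}.

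Our main result gives the whole ring for all $n\le12$. Let $A_n$ and $N_n$ be the image and the kernel of the cycle map
$$\cl: CH^*B\Spin_n\to H^*(B\Spin_n,\Z).$$
Write $c_i$ and $w_i$ for the Chern and Stiefel--Whitney classes of the vector representation, and $c$ for the top Chern class of a spin or half-spin representation. For $n=11,12$ we need the following mod $2$ classes, where $w_{12}=0$ if $n=11$:
$$\eta_0=w_7^2,\quad \eta_1=w_7w_{11},\quad \eta_2=w_{11}^2,\quad \eta_{j+3}=w_4\eta_{j+2}+w_8\eta_{j+1}+w_{12}\eta_j,$$
$$\theta=(w_{10}+w_4w_6)w_{11}^2+(w_8w_{10}+w_6w_{12})w_7^2 .$$

\begin{thmA}
Let $7\le n\le 12$.
\begin{enumerate}
\item An integral class lies in $A_n$ if and only if its reduction mod $2$ lies in the subring $\bar A_n$ generated by $c$, by all squares, and in addition
\begin{itemize}
\item for $n=10$, by the multiples of $w_{10}$ of even degree;
\item for $n=11,12$, by $\eta_0,\dots,\eta_5$ and the multiples of $\theta$.
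\end{itemize}
\item The ideal $N_n$ is a free module as in the table. For $n=12$ it is the direct sum of the two modules shown.
$$\begin{array}{c|l|l}
n&\text{ring}&\text{codimensions of a basis}\\ \hline
7&\F_2[c_4,c_6,c]&3\\
8&\F_2[c_4,c_6,c_8,c]&3,3,5,7\\
9&\F_2[c_4,c_6,c_8,c]&3,5,7,11\\
10&\F_2[c_4,c_6,c_8,c]&3\\
11&\F_2[c_4,c_6,c_8,c_{10},c]&5,7,9,11\\
12&\F_2[c_4,c_6,c_8,c_{10},c_{12},c]&5,7,9,9,11,11,13,13,15,15,17\\
&\F_2[c_4,c_8,c_{12},c]&4,20
\end{array}$$
\item There is an isomorphism of graded rings
$$CH^*B\Spin_n\cong A_n\oplus N_n,\qquad (a,x)(a',x')=(aa',ax'+a'x).$$
Here $A_n$ acts on $N_n$ by reducing mod $2$ and setting $w_7=w_{11}=0$, and also $w_{10}=0$ if $n=10$. The classes $c_6$ and $c_{10}$ act by zero on the last module of the table.
\end{enumerate}
\end{thmA}

The integral cohomology of $B\Spin_n$ is known (\cite{Qu}, \cite{Ko}, \cite{BW}, \cite{Du}), so this determines the ring completely. The cases $n\ge9$ are the new ones.

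One would like the same description for all $n$. Our second result shows that it fails for every $n\ge 13$. We do not compute the ring in that range, but we show that its size grows quickly.

\begin{thmB}
\begin{enumerate}
\item For $n\ge13$ the class $c_2c_7$ is a nonzero element of $N_n$, and $CH^*B\Spin_n\to A_n$ has no section as a map of graded rings.
\item Let $n\ge7$, $n\not\equiv2 \bmod 4$ and $m=\lfloor n/2\rfloor$. At least $2^{m-1}-m$ homogeneous elements are needed to generate $CH^*B\Spin_n$ as an algebra over the Chern classes of all representations. If $n\equiv 2\bmod 4$, the bound for $n-1$ applies.
\end{enumerate}
\end{thmB}

Upper bounds come from Vezzosi's stratification method \cite{Ve}, as used in \cite{MV} and \cite{Gu}. The push-forward from the cone of pure spinors is taken from \cite{Ba}. Lower bounds come from restriction to a non-split form of the maximal torus, whose Chow ring has torsion, and from $K$-theory. The latter step adapts Yagita's observation \cite{Ya} that $N_7$ is detected in the cobordism of the torus; see also \cite{Ka2}.

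\subsection*{Organization of the paper.}
Part I sets up the tools in \S\S\ref{s:prelim}--\ref{s:torus}, proves Theorem B in \S\ref{s:large}, and proves Theorem A for $n\le10$ in \S\ref{s:small}. Part II treats $\Spin_{12}$: its algebraic classes in \S\ref{s:alg}, and upper and lower bounds for $N_{12}$ in \S\S\ref{s:strat}--\ref{s:K}. We conclude, and descend to $\Spin_{11}$, in \S\ref{s:end}.

\subsection*{Notations.}
We work over $\mathbb C$, with the equivariant Chow rings of \cite{EG}. The degree of a Chow class is its codimension. Let $G=\Spin_n$, of rank $m$, with vector representation $(V,q)$, spin or half-spin representation $\D$, maximal torus $T$ and Weyl group $W$. Put
$$C=CH^*BG,\quad H=H^*(BG,\F_2),\quad S=CH^*BT,\quad \Lambda=S^W,\quad \bar S=S/2,\quad R=\bar S^W,$$
adding a subscript $n$ when needed. The torsion ideal of $C$ is $\Tors$, the kernel of $\clb:C\to H$ is $\cK$, and $\res$ is restriction to $T$. A superscript $(2)$ denotes the subring of squares.

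The nonzero weights of $V$ are $\pm x_1,\dots,\pm x_m$, and $s_i$ is the $i$-th elementary symmetric function of the $x_j$. Mod $2$ we have $s_1=0$ and $s_i=\res w_{2i}$. We put $R'=\F_2[s_2,\dots,s_m]$ and regard it also as a subring of $H$, by $s_i=w_{2i}$. Monomials in the $s_i$ are lifted to $S$ in the obvious way.

\bigskip
\begin{center}{\sc\Large Part I: General tools, and $\Spin_n$ for $n\le10$}\end{center}

\section{Preliminaries.}\label{s:prelim}

\subsection*{Known information on the cohomology.}
Let $7\le n\le12$. Quillen \cite{Qu} proved that $H$ is a polynomial ring in one variable over the quotient of
$$\F_2[\,w_i: i\in\{4,6,7,8,10,11,12\},\ i\le n\,]$$
by a regular sequence. The sequence is empty for $n\le9$, has one term of cohomological degree $17$ for $n=10$, and has terms of degrees $17$ and $33$ for $n=11,12$. The extra variable is a square root of $c$ for $n\le9$, and is $c$ for $n\ge10$. Also $H_{11}=H_{12}/(w_{12})$. The generators are Stiefel--Whitney classes of real representations, so all squares are algebraic.

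\subsection*{The torsion index.}
For a projective homogeneous variety $X$, let $\pi_*:CH^*_GX\to C$ be the push-forward. For the full flag variety $CH^*_GX=S$. When $7\le n\le12$ the torsion index of $G$ is $2$ \cite{To2}, which means that $\pi_*a=2$ for some homogeneous $a\in S$. Put $\tau(f)=\pi_*(af)$. The projection formula gives
$$\tau(f)x=\tau(f\res x),\qquad \tau(\res x)=2x,\qquad \res\tau(f)=2f\quad(f\in\Lambda).$$
So $\Tors=\ker\res$ is annihilated by $2$ and by $\tau(S)$, and we may localize at $2$ when counting generators.

The same formulas hold in cohomology. They have the following consequences.
\begin{itemize}
\item Torsion in $H^*(BG,\Z)$ injects into $H$, so $N=\cK\cap\Tors$.
\item If $f$ mod $2$ is restricted from $H$, then $\tau(f)\in\cK$.
\item We have $\cl\,\tau(\res h)=2h$ for $h\in H^*(BG,\Z)$. So $A$ is the full preimage of $\clb(C)$, and every element of $\cK$ has the form $\tau(\res h)+x$ with $x\in N$.
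\end{itemize}

\begin{lem}\label{l:div}
Let $7\le n\le12$. (a) If $h\in H$ and $ch$ is algebraic, then $h$ is algebraic. (b) $N\cap(2C+cC)=cN$.
\end{lem}

\begin{proof}
(a) We use Duflot's coaction \cite{Df}. Let $\mu_2$ be the kernel of $G\to\SO_n$. Multiplication $\mu_2\times G\to G$ gives a ring map $\psi:H\to H[w]$ which sends $\clb(C)$ into $\clb(C)[w^2]$. The polynomial $\psi(c)$ is monic. Dividing $\psi(ch)$ by it shows that $\psi(h)\in\clb(C)[w^2]$. Now put $w=0$.

(b) Let $x=2y+cx'$ lie in $N$. Since $c$ is not a zero divisor in $H$, we have $x'\in\cK$, so $x'=\tau(f)+x''$ with $f\in\Lambda$ and $x''\in N$. Then $x-cx''$ is a torsion element of $\tau(\Lambda)$, hence is zero.
\end{proof}

\subsection*{The vector representation.}
Let $n$ be even and let $\epsilon$ be a central element acting by $-1$ on $V$. The stabilizer of a non-isotropic line is generated by $\Spin_{n-1}$ and $\epsilon$. Hence
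$$[\{q\ne0\}/G]=[\gm/(\Spin_{n-1}\times\langle\epsilon\rangle)]=\gm\times B\Spin_{n-1},$$
where $\langle\epsilon\rangle$ acts freely on $\gm$. As in \cite[Remark 9.4]{Gu}, we get an exact sequence
\begin{equation}\label{e:vec}
C_{n-2}^{*-1}\xrightarrow{\,j_*\,}C_n^*/(c_n)\to C^*_{n-1}\to0,
\end{equation}
where $j$ is the inclusion of the punctured isotropic cone. Since $q$ is an invariant function, $j_*1=0$. In the same way, $CH^*_GZ\to CH^*_{\Spin_{n-1}}Z$ is onto whenever $\epsilon$ acts trivially on $Z$. For $n=12$ we choose $\epsilon$ acting trivially on $\D$.

\section{A twisted torus.}\label{s:torus}

\subsection*{Definitions.}
Let $\sigma$ be an involution of a group $K$. Put
$$Y(K)=[\gm/(K\rtimes\Z/4)],$$
where the generator $g$ of $\Z/4$ acts on $K$ by $\sigma$ and on $\gm$ by multiplication by $\sqrt{-1}$. This stack has the double cover $\gm\times BK$. So there is a restriction to $CH^*BK$, and a transfer $\tr$ in the other direction, whose composites are $1+\sigma$ and $2$. Characters of $\Z/4$ give trivial line bundles on $Y(K)$.

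\begin{lem}\label{l:weil}
Let $K$ be a product of general linear groups, and let $\sigma$ exchange the factors of $K\times K$. Then $CH^*Y(K\times K)=(CH^*B(K\times K))^\sigma$.
\end{lem}

\begin{proof}
Approximate $BK$ by a product $X$ of Grassmannians, with cells $Z_i$. The variety $(X\times X\times\gm)/\sigma$ is stratified by the $Z_i\times Z_j\times\gm$ with $i<j$ and by the vector bundles $(Z_i\times Z_i\times\gm)/\sigma$ over $\gm$. The closures of these strata generate its Chow group, and they pull back to a basis of the invariants.
\end{proof}

\begin{prop}\label{p:YT}
Let $\sigma$ be inversion on a torus $T$. Then $CH^\ev Y(T)$ injects into $S$, and its image in $\bar S$ is $\bar S^{(2)}$. The transfer induces an isomorphism
$$M:=\bar S^\od/\bar S^1\bar S^{(2)}\xrightarrow{\ \sim\ } CH^\od Y(T).$$
\end{prop}

\begin{proof}
The group $T$ is the kernel of the multiplication $T\times T\to T$, so $Y(T)$ is a torsor under a split torus over $Y(T\times T)$. Thus
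$$CH^*Y(T)=\Z[t_i,t_i']^\sigma/(t_i+t_i').$$
It is spanned by the monomials in the $t_it_i'$ and by transfers, and $\tr f$ depends only on the image of $f$ in $S$. An element of even degree is therefore a sum of distinct such monomials and of a transfer $\tr f$ with $f\in S$. It restricts to a sum of distinct square monomials, with signs, plus $2f$. This gives the first claim.

In odd degree $\sigma$ permutes monomials freely, so $\tr$ identifies the coinvariants with the invariants. There the ideal is spanned by the transfers of $(t_i+t'_i)f$ and of $t_i\prod(t_jt_j')^{a_j}$. This gives the second claim.
\end{proof}

Let $\K$ be the graded field of homogeneous fractions of $\bar S$. The module $M$ is free over $\bar S^{(2)}$ on the square-free monomials of odd degree $\ge3$. So it embeds in $M_\K=\K^\od/\bar S^1\K^{(2)}$, which has dimension $2^{m-1}-m$ over $\K^{(2)}$ if $T$ has rank $m$. We shall use the fact that a field of characteristic $2$ is generated by its squares over any subfield over which it is finite and separable. In particular, if $\K$ is finite and separable over a graded subfield, the odd part of that subfield spans $M_\K$.

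\subsection*{Localization.}
For the rest of this section, $n\ge7$ and $n\not\equiv2\bmod4$. Then $-1\in W$, so $C^\od$ is torsion. A lift $g\in G$ of $-1$ satisfies $g^4=1$. It defines a ring map
$$\rho:C\to CH^*Y(T).$$
Every representation of $T\rtimes\Z/4$ is a sum of lines and planes whose determinants are characters of $\Z/4$. Hence $\rho$ kills all Chern classes of odd degree. By Proposition \ref{p:YT}, it also kills products of two torsion classes.

\begin{lem}\label{l:loc}
Let $X\ne\mathrm{pt}$ be projective homogeneous, let $\phi\in CH^*_GX$, and let $e_p$ be the product of the tangent weights at $p\in X^T$. The element
$$\sum_{p\in X^T/\pm1}\phi|_p/e_p\in\K$$
represents $\rho(\pi_*\phi)$ in $M_\K$ if $\pi_*\phi$ has odd degree. It is the reduction of $\frac12\res\pi_*\phi$ if $\pi_*\phi$ has even degree.
\end{lem}

\begin{proof}
The roots are nonzero mod $2$, and $g$ permutes $X^T$ freely. The second claim is thus the usual localization formula.

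For the first, let $E_\alpha$ be the representation of $\langle T,g\rangle$ induced from a root $\alpha$. The set $X-X^T$ has a finite invariant stratification such that on each stratum some $E_\alpha$ has a nowhere vanishing equivariant section. To see this, use a coordinate on a $T$-stable open cell of $X$ and Noetherian induction. So, after pulling back to $Y(T)$ and multiplying by a product of classes $c_2(E_\alpha)$, the class $\phi$ is pushed forward from the fixed locus. This locus is one copy of the double cover of $Y(T)$ for each pair $\pm p$, and on it $\pi_*$ is $\tr$. The self-intersection formula identifies the summands.
\end{proof}

\begin{coro}\label{c:span}
The set $\rho(C^\od)$ spans $M_\K$. If $n\le12$ and $f\in S$ reduces into $R$, then $\rho\tau(f)=f$ when $f$ has odd degree, and $\frac12\res\tau(f)\equiv f\bmod 2$ when $f$ has even degree.
\end{coro}

\begin{proof}
The group $W/\pm1$ acts faithfully on $\bar S$. So, for the full flag variety, the sum in Lemma \ref{l:loc} is nonzero for some $\phi$. Multiplying $\phi$ by lifts of elements of $R$ multiplies the sum by these elements, and $R$ spans $\K$ over $\K^{(2)}$. For the second statement, take $\phi=a$, for which the sum is $1$.
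\end{proof}

Now let $n\in\{7,8,9,11,12\}$ and $P=\Z[c_4,c_6,\dots,c_{2m},c]$. Let $z$ be the product of the distinct reductions mod $2$ of the weights of $\D$. Then $R=R'[z]$ by \cite[Proposition 3.2]{Ka1}, and $\res c=z^2$ mod $2$. So $\res$ identifies $P/2$ with $R^{(2)}$. Proposition \ref{p:YT} shows that $\res C$ consists exactly of the elements of $\Lambda$ which are squares mod $2$, which is Karpenko's theorem. It follows that
\begin{equation}\label{e:free}
C=(P+\tau\Lambda)\oplus\Tors ,
\end{equation}
and the first summand is a subring.

\subsection*{An invariant from $K$-theory.}
Let $F^*$ be the filtration by codimension of support on the $K$-theory of (approximations to) a classifying space. There is a natural multiplicative surjection $CH^d\to F^d/F^{d+1}$ \cite[\S15.1]{Fu}, which is bijective for a torus. Given a torsion class $x\in CH^dBG$, represent it by an element of $F^d$. Its restriction to $T$ lies in $F^{d+1}$, and defines
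$$\kappa(x)\in S^{d+1}/\res CH^{d+1}BG .$$
This makes sense for any connected reductive group. It is linear over the Chow ring and compatible with restriction to subgroups. For the five groups above, $\kappa(x)$ lies in $R/R^{(2)}$. Let $\Sq$ be the derivation of $\K$ with $\Sq y=y^2$ for $y\in\bar S^1$.

\begin{lem}\label{l:kappa}
If $x$ has odd degree, then $\kappa(x)\equiv\Sq\rho(x)$ modulo squares.
\end{lem}

\begin{proof}
Let $\rho(x)=\tr f$. On $Y(T)$, a representative of $x$ agrees modulo $F^{d+1}$ with the transfer of a representative $\tilde f$ of $f$. Elements of $F^{d+1}$ contribute squares, by Proposition \ref{p:YT}. Inversion sends the $K$-theoretic first Chern class $y$ of a character to $-y-y^2-\cdots$. So $\tilde f+\sigma\tilde f$ has leading term $\Sq f$ mod $2$.
\end{proof}

\section{Large spin groups.}\label{s:large}

\begin{proof}[Proof of Theorem B]
(2) In $CH^*Y(T)$ a product of two odd classes is zero, and even classes act on $M$ through squares. So the images under $\rho$ of the odd generators must span $M_\K$, by Corollary \ref{c:span}. Chern classes of odd degree contribute nothing. The case $n\equiv2\bmod4$ follows from \eqref{e:vec}.

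(1) The class $\cl(c_2)$ is divisible by $2$, and $2c_7=0$. So $c_2c_7\in N_n$.

Consider the commuting subgroups $\Spin_6$ and $\Spin_7$ of $\Spin_{13}\subset\Spin_n$. Let $T_3$ be a maximal torus of the first, and let $E=(\Z/2)^3\subset\mathbf G_2\subset\Spin_7$ act on $\mathbb C^7$ by its seven nontrivial characters. In the Clifford algebra, let $g$ be the product of the volume element of $\mathbb C^7$ and of one unit vector in each of the three hyperbolic planes. Then $g$ inverts $T_3$ and commutes with $E$. We obtain a ring map
$$C_n\to CH^*(Y(T_3)\times BE)=CH^*Y(T_3)\otimes CH^*BE ,$$
whose target is bigraded.

Let $y_2,y_7\in C_n$ have the same cohomology classes as $c_2,c_7$. It suffices to show that $y_2y_7\ne0$. The cycle map is injective for $BE$, the group $CH^1Y(T_3)$ is zero, and $CH^2Y(T_3)$ is torsion-free. So $y_2$ maps to $u\otimes1$, where $u$ restricts to $-(x_1^2+x_2^2+x_3^2)$. The $(0,7)$ component of $y_7$ is the product $d\ne0$ of the seven characters. The $(2,7)$ component of $y_2y_7$ is therefore $u\otimes d$.

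Half of $\res u$ is $s_2$ mod $2$, which is not a square since $\Sq s_2=s_3\neq0$. By Proposition \ref{p:YT}, $u$ is not divisible by $2$. Hence $u\otimes d\ne0$.
\end{proof}

\section{The groups $\Spin_7$ to $\Spin_{10}$.}\label{s:small}

\begin{lem}\label{l:count}
Let $n\in\{7,8,9\}$. Suppose that $C_{(2)}$ is generated over $P_{(2)}$ by the positive powers of $c_7$, by $2^{m-1}$ classes of even degree, and by $2^{m-1}-m$ classes of odd degree lying in $N$. Then Theorem A holds for $n$, and the last classes are a basis of $N$.
\end{lem}

\begin{proof}
The rank of $\Lambda$ over $P$ is $2^{m-1}$, as one sees from the degrees. So the even generators span a free module, and $\Tors$ is spanned by the other generators. Since $c_7P[c_7]$ injects into $H$, the given odd classes generate $N$. By Corollary \ref{c:span} their images span $M_\K$, so they are independent over $P/2$.

Here $H\to R$ is onto, so $\tau\Lambda\subset\cK$. By \eqref{e:free}, $\clb(C)$ is the ring of squares, and the subring $P[c_7]+\tau\Lambda$ maps isomorphically onto $A$. Finally $N^2$ and $c_7N$ vanish, because they lie in $N^\ev=0$.
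\end{proof}

\subsection*{The groups $\Spin_7$ and $\Spin_8$.}
Write $c'_i=c_i(\D)$. Guillot \cite{Gu} proved that
$$(C_7)_{(2)}=\Z_{(2)}[c_4,c_6,c]\otimes\big(\Z_{(2)}\langle1,c_2',c_4',c_6'\rangle\oplus\F_2\langle\xi\rangle\oplus\F_2[c_7]\langle c_7\rangle\big),$$
where $\xi\in N_7$ has degree $3$, and that $\xi$ and $c$ restrict to zero on $\mathbf G_2$. So Lemma \ref{l:count} applies. We write $\sigma_2,\sigma_3,\sigma_4$ for the Chern classes of $\SL_4=\Spin_6$, so that $R_7=\F_2[\sigma_2,\sigma_3,\sigma_4]$.

\begin{rmk}\label{r:seven}
The classes $c_2'$, $c_4'-c_4$ and $c_6'-c_6$ lie in $\cK^\ev=\tau\Lambda$, so they annihilate torsion. In particular, the two constants left open in \cite{Gu} are zero. Also $C_7/\Tors$ is Cohen--Macaulay, hence $2$-locally free of rank $4$ over $\Z[c_4',c_6',c]$. So the hypothesis of Lemma \ref{l:count} holds for $n=7$ with $c_4',c_6',c_7'$ in place of $c_4,c_6,c_7$.

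Finally, Lemma \ref{l:kappa} gives $\kappa\tau(\sigma_2\sigma_3\sigma_4)=\sigma_3^2\sigma_4\neq0$. The only nonzero element of $N_7$ in degree $9$ is $c_6\xi$. Therefore
$$\tau(\sigma_2\sigma_3\sigma_4)=c_6\xi,\qquad \kappa(\xi)=\sigma_4 .$$
\end{rmk}

For $n=8$ use \eqref{e:vec}. The ring $C_6$ is $2$-locally generated over $P$ by the eight square-free monomials in the $\sigma_i$, and $j_*1=0$. This gives four generators of even degree, and $j_*\sigma_2$, $j_*\sigma_4$, $j_*(\sigma_2\sigma_4)$ in degrees $3,5,7$. The last three lie in $N$, by the projection formula, since $H_8\to H_6$ is onto. Adding lifts of the generators of $C_7$, we can apply Lemma \ref{l:count}.

\subsection*{Generators for $\Spin_{10}$.}
By \cite{Ig}, $\D-0$ has two orbits. Up to unipotent groups, the open one has stabilizer $\Spin_7$, acting on $V$ by its spin representation plus two trivial lines. The other consists of the pure spinors and has stabilizer $\SL_5$. Restricting to $\Spin_7$ shows that Quillen's relation is $w_7w_{10}$, and that $H/(w_{10},c)=H_7$.

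Let $X$ be the variety of pure lines $\ell\subset\D$, and let $\U\subset V$ be its tautological isotropic bundle. For $f\in\Z[s_2,\dots,s_m]$, evaluated on the Chern classes of $\U$, put
\begin{equation}\label{e:I}
I(f)=\pi_*\big(f\cdot c_{\mathrm{top}}(\D/\ell)\big)\in C .
\end{equation}
Modulo $c$, this is the push-forward from the pure orbit. So
\begin{equation}\label{e:ten}
\Z[s_2,\dots,s_5]\xrightarrow{\,I\,}C/(c)\to C_7\to0
\end{equation}
is exact. The normal bundle of that orbit is $\U$, so $I(1)$ restricts to $s_5$ on $\SL_5$. Hence $\clb I(1)=w_{10}$, and $\clb I(f)=w_{10}f$.

An algebraic class in $H$ restricts to a square on $\Spin_7$. It is therefore a square plus a class $\clb I(f)$, modulo $c$. Lemma \ref{l:div}(a) and induction give part (1) of Theorem A.

Lift $\xi$ to a class in $N$, still called $\xi$. If $x\in N$ restricts to zero in $C_7$, then $x=I(f)+cx'$ with $w_{10}f=0$ in $H/(c)$. So $f$ is divisible by $2$, and $x\in cN$ by Lemma \ref{l:div}(b). Thus $\xi$ generates $N$ over $\F_2[c_4,c_6,c_8,c]$.

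We also note that $c_9=0$. Indeed it vanishes on the open orbit, so it equals some $I(f)$, and restriction to $\SL_5$ gives $s_5f=0$.

\subsection*{The group $\Spin_9$.}
The map $C_{10}\to C_9$ is onto. Pairing with the fixed vector gives a nowhere vanishing functional on $\U$, so $s_5$ becomes zero. By \eqref{e:ten} and Remark \ref{r:seven}, $C_9$ is $2$-locally generated over $P$ by the powers of $c_7$, by eight classes of even degree, and by
$$\xi,\quad I(1),\quad I(s_2),\quad I(s_4),\quad I(s_2s_4).$$
These five lie in $N_9$, because $w_{10}$ restricts to zero.

We claim that $I(s_4)=0$ in $C_9$. The equivariant quadratic map $\D\to V_{10}$ takes isotropic values and vanishes exactly on the pure spinors. Its differential maps the normal bundle isomorphically onto $\U$. So its projection to $V_9$ has the same zero scheme in $\D-0$. The excess intersection formula gives $c_9=I(c_4(V_9/\U))=I(s_4)$, which proves the claim. Now Lemma \ref{l:count} applies.

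\subsection*{Conclusion for $\Spin_{10}$.}
Restriction maps $N_{10}$ onto the free summand of $N_9$ generated by $\xi$. So it is an isomorphism onto this summand, which gives part (2) and the module structure. The sum of $A_9$ and of the other three summands is a subring of $C_9$. Its preimage is a subring of $C_{10}$ complementary to $N_{10}$. This proves Theorem A for $n\le10$.

\bigskip
\begin{center}{\sc\Large Part II: The Chow rings of $\Spin_{11}$ and $\Spin_{12}$}\end{center}

\section{Algebraic classes.}\label{s:alg}

\subsection*{Orbits.}
Let $G=\Spin_{12}$. Igusa \cite{Ig} proved that the invariants of $\D$ are generated by a quartic $Q$, and that each nonzero level set of $Q$ is one orbit, with stabilizer $\SL_6$. We put $O_0=\{Q\ne0\}$. The rest of $\D-0$ consists of three orbits $O_1,O_2,O_3$, of codimensions $1,7,16$. Up to unipotent groups their stabilizers are
$$\Sp_6,\qquad L=\Spin_7\times\SL_2,\qquad \SL_6 .$$
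Let $O_{\le k}=O_0\cup\dots\cup O_k$, and let $i_k$ be the inclusion of $O_k$ in $O_{\le k}$.

The orbit $O_3$ consists of the pure spinors. A spinor in $O_2$ is annihilated by an isotropic plane $E$, and is a non-isotropic vector in a half-spin representation of $E^\perp/E$. So $V|_L=\D_7\oplus E\oplus E^*$, and the normal representation of $O_2$ is $V_7$. We have $CH^*BL=C_7[b]$ with $b=c_2(E)$. From now on the classes $c_4,c_6,c_7,c$ of $\Spin_7$ are written $d_4,d_6,d_7,d_8$. The kernel of the mod $2$ cycle map for $L$ is $\cK_7[b]$.

\subsection*{The ring $H$.}
We have $H^*(BL,\F_2)=\F_2[\sigma_2,\sigma_3,w_7,\sigma_4,b]$. Restriction to $L$ kills $c$, fixes $w_7$, and is otherwise given by
\begin{equation}\label{e:L}
\begin{gathered}
s_2\mapsto\sigma_2+b,\quad s_3\mapsto\sigma_3,\quad s_4\mapsto\sigma_4+b\sigma_2,\\
s_5\mapsto b\sigma_3,\quad s_6\mapsto b\sigma_4,\quad w_{11}\mapsto bw_7 .
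\end{gathered}
\end{equation}
Thus $b^3=s_2b^2+s_4b+s_6$ there. Consequently $\eta_j$ restricts to $d_7b^j$, and $\F_2[d_4,d_6,d_8,b]$ is generated over $P$ by $1,b,\dots,b^5$.

\begin{lem}\label{l:H}
The classes of even cohomological degree in $H/(c)$ which vanish on $T$ and on $L$ form the module $\theta R'$. It is free over $R'$, and $\theta R'/(s_6)$ injects into $H_{11}/(c)$.
\end{lem}

\begin{proof}
By \eqref{e:L}, the relation of degree $17$ must be $w_6w_{11}+w_7w_{10}$. The quotient by it is the Rees algebra $\bigoplus_k\mathfrak m^kx^k$ of $\mathfrak m=(s_3,s_5)\subset R'$, where $w_7=s_3x$ and $w_{11}=s_5x$. The kernel of \eqref{e:L} on $R'$ is generated by the irreducible polynomial
$$\delta=s_5^3+s_2s_3s_5^2+s_4s_3^2s_5+s_6s_3^3 .$$
So its kernel on the Rees algebra is $\bigoplus_k(\delta R'\cap\mathfrak m^k)x^k$, which is generated by $\delta$, $\delta x$, $\delta x^2=\theta$ and $\delta x^3$. The relation of degree $33$ can only be $\delta x^3$. Restriction to $T$ detects the summand $k=0$. The claims follow.
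\end{proof}

\subsection*{Two families of cycles.}
Define $I(f)$ by \eqref{e:I}; modulo $c$ it is the push-forward from $O_3$.

For the second family, take the quadric of isotropic lines in $V$, with hyperplane class $h$. Let $\mathcal S\subset\D$ be the rank $16$ bundle of spinors annihilated by the line. Put
$$\hat\eta_j=\pi_*\big(h^{2j+1}c_{16}(\D/\mathcal S)\big)\in C^{7+2j},\qquad 0\le j\le5 .$$
Over $O_{\le2}$, the total space of $\mathcal S$ is the bundle $\mathbf P(E)$ over $O_2$. So $\hat\eta_j$ restricts to $\pm i_{2*}b^j$ on $O_{\le2}$, and to $\pm d_7b^j$ on $L$. Lemma \ref{l:H} gives $\clb\,\hat\eta_j=\eta_j$, since $\theta R'$ is zero in these degrees.

We lift $z$ to $S$ as the product of the $16$ weights of $\D$ in which $x_6$ has coefficient $\frac12$.

\begin{lem}\label{l:I}
We have $\res I(1)=\pm2z$ and $\clb I(f)=\theta f$.
\end{lem}

\begin{proof}
By localization, $\res I(1)$ is a sum of terms indexed by the weights $\chi$ of $\D$. The term of $\chi$ is $\prod_{\chi'\ne\chi}\chi'/\prod\alpha$, where $\chi+\alpha$ runs through the $15$ weights adjacent to $\chi$. Modulo $\chi^2$ only the terms of $\pm\chi$ survive. They are equal, and each is congruent to $\pm\chi\prod\alpha\equiv\pm z$. So $\res I(1)$, which has degree $16$, is a multiple of $z$, namely $\pm2z$.

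The image of $H$ in $R$ is $R'[z^2]$, which does not contain $z$. Hence $I(1)\notin\cK$. Since $\clb I(1)$ vanishes on $T$ and on $L$, it equals $\theta$. The projection formula gives the general case.
\end{proof}

\begin{prop}\label{p:alg}
Part (1) of Theorem A holds for $n=11,12$. For $n=12$,
\begin{equation}\label{e:gen}
C=P+\cK+\sum_j P[c_7]\hat\eta_j+\sum_f P\,I(f).
\end{equation}
\end{prop}

\begin{proof}
Let $y\in H$ be algebraic. Its restriction to $T$ is a square, so after subtracting an element of $P$ we have $y\in(w_7,w_{11})$. Its restriction to $L$ is algebraic, hence lies in $d_7\F_2[d_4,d_6,d_7,d_8,b]$. After subtracting a $P[c_7]$-combination of the $\eta_j$, we get $y\in\theta R'+cH$ by Lemma \ref{l:H}. Conclude by Lemmas \ref{l:I} and \ref{l:div}(a), and induction on the degree. The case $n=11$ follows since $C_{12}\to C_{11}$ is onto.
\end{proof}

By Lemmas \ref{l:loc} and \ref{l:I}, for $f$ of odd degree,
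\begin{equation}\label{e:rho}
\rho I(f)=zf,\qquad \rho\hat\eta_j=z\sum_{i=1}^6\frac{x_i^{2j+1}}{\prod_{k\ne i}(x_i+x_k)^2},
\end{equation}
while $\frac12\res I(f)\equiv zf \bmod 2$ for $f$ of even degree.

\section{Stratification of $\D$.}\label{s:strat}

\subsection*{The open stratum.}
Write $V=U\oplus U^*$, with dual bases $e_k,f_k$, and $\D=\bigwedge^\ev U$. The element $g=\prod_{k=1}^6(e_k+f_k)$ lifts $-1\in W$ and satisfies $g^2=-1$. We use it to define $\rho$. It acts on $\SL_6$ by inverse transposition, and multiplies the spinor $1+\sqrt{-1}\,e_1\cdots e_6$ by a primitive fourth root of unity. Therefore $[O_0/G]=Y_6$, where $Y_k=Y(\SL_k)$.

\begin{prop}\label{p:open}
(a) The group $CH^\ev Y_6$ is spanned by $P$, by transfers, and by the $P$-multiples of a class $\omega$ of degree $4$ supported on the isotropic cone of $V$. Its torsion is generated by $\omega$ over $\F_2[c_4,c_8,c_{12}]$.

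(b) The group $CH^\od Y_6$ is generated over $P$ by the transfers of the eleven monomials
\begin{equation}\label{e:eleven}
\begin{gathered}
s_5,\quad s_2s_5,\quad s_2s_3s_4,\quad s_2s_4s_5,\\
s_6\cdot\{\,s_3,\ s_2s_3,\ s_2s_5,\ s_3s_4,\ s_4s_5,\ s_2s_3s_4,\ s_2s_4s_5\,\}.
\end{gathered}
\end{equation}
For $f\in R'$ of odd degree, $\tau(f)$ restricts to $\tr f$.
\end{prop}

\begin{proof}
Let $B_k$ be the quotient of $CH^*Y_k$ by the transfers; it is an $\F_2$-algebra. For $k\ge4$ we stratify the punctured representation $U\oplus U^*-0$ of $\SL_k\rtimes\Z/4$ in three pieces.
\begin{itemize}
\item The locus where one component vanishes is induced from the double cover, so it contributes only transfers.
\item The rest of the isotropic cone is one orbit. Its stabilizer is $\SL_{k-2}\rtimes\Z/4$, up to a unipotent group.
\item The locus $q\ne0$ gives an open part of the bundle $\det\oplus\det^{-1}$ over $Y(\GL_{k-1})$, away from the zero section.
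\end{itemize}
The stack $Y(\GL_{k-1})$ is open in the bundle of bilinear forms over $Y(\GL_{k-1}\times\GL_{k-1})$. By Lemma \ref{l:weil}, its Chow ring is generated modulo transfers by the norms $s_is_i'\equiv c_{2i}$. The first of these is the Euler class of $\det\oplus\det^{-1}$. So the cokernel of
$$j_*:B_{k-2}^{*-1}\to B_k^*/(c_{2k})$$
is generated as a ring by $c_4,\dots,c_{2k-2}$, and $c_2$ vanishes in it. As before, $j_*1=0$.

The involution of $\SL_2$ is inner, so $Y_2=\gm\times B\SL_2$, and $B_2$ is generated over $\F_2[c_4]$ by $1$ and $\omega_2=s_2$. Inductively, $c_2=0$ in $B_k$, and $B_k$ is generated over $\F_2[c_4,\dots,c_{2k}]$ by $1$ and $\omega_k=j_*\omega_{k-2}$. The projection formula gives $c_6\omega_4\in c_8B_4^1=0$. It then gives $c_6\omega_6=0$ and $c_{10}\omega_6\in c_{12}B_6^2=0$.

Let $\omega\in CH^4Y_6$ be $j_*$ of a lift of $\omega_4$. On $\SL_6$ it becomes a multiple of $j_*1=0$, so $2\omega=0$. In even degree $\tr f$ restricts to $2f$. So the transfers $c_6\omega$ and $c_{10}\omega$ vanish. The classes $c_4,\dots,c_{12}$ stay algebraically independent mod $2$ on $\SL_6$, so together with the even transfers they span a torsion-free group. This proves (a).

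We have also shown that $B_6^\od=0$, so $\tr:R'^{\,\od}\to CH^\od Y_6$ is onto. The bundle $V$ on $Y_6$ carries a nondegenerate alternating form with values in a character of $\Z/4$. It is thus symplectic, and its odd Chern classes vanish. By Lemma \ref{l:weil}, $c_{2d-1}$ is the transfer of $\sum_{i<d}s_is_{2d-1-i}$. So $\tr$ kills
\begin{equation}\label{e:u}
s_3,\quad s_5+s_2s_3,\quad s_2s_5+s_3s_4,\quad s_3s_6+s_4s_5,\quad s_5s_6 .
\end{equation}
The quotient of $R'^{\,\od}$ by these is free over $R'^{(2)}$ on the monomials \eqref{e:eleven}.

Let $T'$ be the torus of $\SL_6$. The space $M_\K$ for $T'$ has dimension $2^4-5=11$ and is spanned by $R'^{\,\od}$. Hence $CH^\od Y_6$ injects into $CH^\od Y(T')$. There $\tau(f)$ and $\tr f$ agree, by Corollary \ref{c:span}.
\end{proof}

\subsection*{The divisor $O_1$.}
Let $\Gamma=(G\times\gm)/\mu_2$ be the special Clifford group, with $\gm$ acting on $\D$ by scalars. Let $\nu$ be its character with kernel $G$ which squares the scalars, and let $t=c_1(\nu)$. Then $CH^*_GZ=CH^*_\Gamma Z/(t)$ for every smooth $\Gamma$-variety $Z$.

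\begin{lem}\label{l:O1}
The map $i_{1*}$ is zero on $CH^*_GO_1$. For $f\in R'$ of odd degree there is a class in $CH^*_\Gamma O_{\le1}$ which is killed by $t$ and restricts to $\tr f$ on $Y_6$.
\end{lem}

\begin{proof}
Let $\mu:\D\to\mathfrak{so}(V)\otimes\nu$ be the moment map, whose zeros are the pure spinors. At the point of $O_0$ chosen above, $\mu$ commutes with $\SL_6$, so it acts by opposite scalars on $U$ and $U^*$. Thus $\mu^2=Q\cdot\mathrm{id}$, for a suitable normalization of $Q$. At $e_1e_2+e_3e_4+e_5e_6\in O_1$ it is a nonzero $\Sp_6$-invariant element of $\bigwedge^2U^*$, so it has rank $6$.

Let $p$ be the smooth double cover $y^2=Q$ of $O_{\le1}$, where $y$ is a section of $\nu$. On it $\ker(\mu-y)$ is a vector bundle of rank $6$. The divisor $y=0$ maps isomorphically to $O_1$. So for every polynomial $f$ in $t$ and the Chern classes of this bundle,
$$t\cdot p_*f=i_{1*}(f|_{O_1}).$$
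The even Chern classes generate $CH^*_GO_1=CH^*B\Sp_6$, which gives the first claim. If $f$ has odd degree, then $f|_{O_1}=tf'|_{O_1}$ for another such polynomial $f'$. The class $p_*(f-tf')$ gives the second claim.
\end{proof}

\subsection*{The orbit $O_2$.}

\begin{lem}\label{l:O2}
The submodule $i_{2*}\cK_7[b]$ of $CH^*_GO_{\le2}$ is generated over $\F_2[c_4,c_8,c_{12}]$ by the class $i_{2*}(b^5\xi)$, of degree $20$.
\end{lem}

\begin{proof}
If $y\in C_7[b]$ has even degree, then $i_{2*}y$ has odd degree, so it lifts to a torsion class in $C$. Hence
$$i_{2*}(y\cdot\tau(f)|_L)=\tau(f)\,i_{2*}y=0\qquad\text{for all } f\in S .$$
For $f=1,s_2,s_4,s_2s_4$, the class $\tau(f)|_L$ lies in $\cK_7[b]^\ev=\tau(\Lambda_7)[b]$. By Corollary \ref{c:span} and \eqref{e:L}, these four classes generate that module $2$-locally over $P_7[b]$. So $i_{2*}$ kills it. There remains $N_7[b]$, which is generated over $P$ by the $b^j\xi$ with $j\le5$.

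We next compute $\tau(f)|_L\in N_7[b]$ for $f\in R'$ with $f|_L=\sigma_3f_0$ and $f_0\in\F_2[\sigma_2,\sigma_4,b]$. By Lemma \ref{l:kappa}, its invariant $\kappa$ is $\sigma_3^2\,\partial f_0/\partial\sigma_2$, modulo $R_7^{(2)}[b]$. Since $\kappa(\xi)=\sigma_4$, we get
$$\tau(f)|_L=d_6\,\xi\cdot\frac{\partial^2f_0}{\partial\sigma_2\,\partial\sigma_4}.$$
In particular,
\begin{equation}\label{e:five}
\begin{gathered}
\tau(f)|_L=d_6\xi,\ \ d_6b\xi,\ \ d_6b^2\xi,\ \ d_6b^3\xi,\ \ d_6b^4\xi\qquad\text{for}\\
f=s_2s_3s_4,\ \ s_2s_3s_6,\ \ s_3s_4s_6,\ \ s_2s_3s_4s_6,\ \ s_2s_4s_5s_6\quad\text{respectively}.
\end{gathered}
\end{equation}
The first case shows that $i_{2*}$ kills $d_6N_7[b]$. So $c_6$ and $c_{10}$ act by zero on the image, as does $c$.

It remains to remove the factor $d_6$ in \eqref{e:five}. For each of these $f$, extend the class of Lemma \ref{l:O1} to $\tilde x\in CH^*_\Gamma O_{\le2}$. Then $t\tilde x=i_{2*}\phi$ for some $\phi$. The stabilizer in $\Gamma$ of a point of $O_2$ is $\Spin_7\times\GL(E)$, up to a unipotent group. On it $\nu=\det^{-1}$, and the normal representation is $V_7\otimes\nu$. Write $\phi=\phi_0+t\phi_1+\cdots$ in $C_7[b,t]$. The self-intersection formula reads
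$$t\,\tilde x|_{O_2}=(\phi_0+t\phi_1+\cdots)(d_7+td_6+\cdots).$$
Let $x\in CH^*_GO_{\le2}$ be the image of $\tilde x$. We obtain
$$i_{2*}\phi_0=0,\qquad d_7\phi_0=0,\qquad x|_L\equiv d_6\phi_0\pmod{d_7}.$$
Since $\phi_0$ has odd degree, the second equation gives $\phi_0\in N_7[b]$.

The classes $x$ and $\tau(f)$ agree on $O_0$ by Proposition \ref{p:open}. As $i_{1*}=0$, their difference is in the image of $i_{2*}$. So $x|_L\equiv\tau(f)|_L$ modulo $d_7$. Since $N_7[b]\cap(d_7)=0$, we get $d_6\phi_0=\tau(f)|_L$. By \eqref{e:five}, $i_{2*}(b^j\xi)=0$ for $j\le4$.
\end{proof}

\subsection*{Conclusion.}

\begin{prop}\label{p:upper}
The module $N^\od$ is generated over $P$ by the $\tau(f)$ with $f$ in \eqref{e:eleven}. The Poincar\'e series of $N^\ev$ is bounded coefficientwise by
$$\frac{s^4+s^{20}}{(1-s^4)(1-s^8)(1-s^{12})(1-s^{32})}.$$
\end{prop}

\begin{proof}
Let $x\in N$ vanish on $O_0$. By Lemma \ref{l:O1}, it restricts to some $i_{2*}\phi$ on $O_{\le2}$. Restricting to $L$ gives $d_7\clb(\phi)=0$, so $\phi\in\cK_7[b]$.

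If $x$ vanishes on $O_{\le2}$, then $x=I(f)+cx'$ with $\theta f=0$ in $H/(c)$. By Lemma \ref{l:H}, $f$ is divisible by $2$, so $x\in cN$ by Lemma \ref{l:div}(b).

Thus $N/cN$ is an extension of a submodule of the torsion of $CH^*Y_6$ by a submodule of $i_{2*}\cK_7[b]$. The classes $\tau(f)$ in the statement lie in $N$. Now apply Proposition \ref{p:open} and Lemma \ref{l:O2}.
\end{proof}

\section{Input from $K$-theory.}\label{s:K}

We now show that the bound on $N^\ev$ is attained. Let $D$ be the subring $R^{(2)}[z]+(s_3,s_5)R$ of $R$. Let $P_0=\F_2[s_2^2,s_4^2,s_6^2,z^2]$, and let
$$\mathrm{pr}:R\to P_0s_6\oplus P_0s_6z$$
be the projection in the monomial basis. It kills $D$. It is $P$-linear, with $c_6$ and $c_{10}$ acting by zero on the target.

\begin{lem}\label{l:D}
We have $\kappa(C^\od)\subset D/R^{(2)}$.
\end{lem}

\begin{proof}
We have $\Sq s_2=s_3$ and $\Sq s_4=s_5$, while $\Sq$ kills $s_3,s_5,s_6$ and $z$. So $\Sq R\subset(s_3,s_5)$. By Lemma \ref{l:kappa}, this deals with the $\tau(f)$ and the $I(f)$. By \eqref{e:rho}, $\kappa(\hat\eta_j)$ lies in $R\cap(\K^{(2)}+z\K^{(2)})=R^{(2)}[z]$. These classes and products of torsion classes generate $C^\od$ over $P$, by \eqref{e:gen} and Proposition \ref{p:upper}.
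\end{proof}

Let $x$ be a torsion class of even degree $d$, represented by an element of $F^d$. The restriction of this element to $T$ has a $W$-invariant leading term, so it lies in $F^{d+2}$. Let $\kappa_2(x)$ be the image under $\mathrm{pr}$ of its term of degree $d+2$. By Lemma \ref{l:D}, this does not depend on the representative.

The map $\kappa_2$ is $P$-linear. It kills products of two torsion classes. Indeed, if both have odd degree, the term in question is a product of elements of $D$; if both have even degree, it is zero.

\begin{prop}\label{p:even}
The map $\kappa_2:N^\ev\to P_0s_6\oplus P_0s_6z$ is an isomorphism.
\end{prop}

\begin{proof}
We first check that $\Tors^\ev=N^\ev+c_7C^\od$. By \eqref{e:gen}, it suffices to consider a torsion class $x=p+k+\sum p_iI(f_i)$ with $p,p_i\in P$ and $k\in\cK$. Restriction to $T$ shows that $p$ is divisible by $2$, so we may absorb it in $k$. Then $\frac12\res k$ reduces into $R'[z^2]$, hence so does $z\sum p_if_i$. This forces $\sum p_if_i=0$ mod $2$, so $x\in N$.

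By Proposition \ref{p:upper}, it is now enough to show that $\kappa_2$ is onto on $\Tors^\ev$. Let $\D'$ be the other half-spin representation, and consider
$$\cE=\D-\D',\qquad \cZ=\prod_\chi(e^{\chi/2}-e^{-\chi/2}),$$
where $\chi$ runs over the $16$ factors of $z$. These weights add up to $8x_6$, so $\cZ$ is a virtual character of $T$. It is $W$-invariant up to sign, and its leading term $z$ is invariant by Lemma \ref{l:I}. So it is a virtual character of $G$.

The leading term of $\cE$ is $\pm s_6$, and the $K$-theoretic Euler class of $V$ is $\cE^2\in F^{12}$. The restriction of $\cZ$ to $\Spin_{10}$ is the Euler class of a half-spin representation, so it lies in $F^{16}$.

Clifford multiplication $\D'\to\D$ over $V-0$ has as cokernel the half-spin bundle $\D_{10}$ on the isotropic cone. In $K$-theory $j_*1=0$, and hence $j_*V_{10}=0$. So on $V-0$,
$$\cE=j_*\gamma,\qquad \gamma=\D_{10}-2V_{10}+4 .$$
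The Chern character of $\gamma$ vanishes in degrees $\le2$, and $C_{10}$ is torsion-free in those degrees. So $\gamma\in F^3$. It follows that $\cE\in F^4$ and $\cE\cZ\in F^{20}$ on $V-0$. Therefore, on $BG$,
$$\cE\in F^4,\qquad \cE\cZ+\cE^2\beta\in F^{20}\quad\text{for some }\beta .$$

The first element is represented by a torsion class of degree $4$, with $\kappa_2=s_6$.

On $T$, the element $\beta$ has order $\ge8$. If $\beta_8$ is its term of degree $8$, then $s_6^2\beta_8\in\res C$. So $\beta_8$ is a square mod $2$, and $\beta_8\in\res C$. After changing $\beta$ by an element of $F^8$, we may assume that it has order $\ge10$. The second element is then represented by a torsion class of degree $20$, with
$$\kappa_2=\mathrm{pr}(s_6z+s_6^2\beta_{10})\in s_6z+P_0s_6 .$$
These two values generate the target.
\end{proof}

\section{Final steps.}\label{s:end}

\subsection*{A decomposition of $M_\K$.}
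Let $n=11$ or $12$. Write $\bar S=\F_2[x_1,\dots,x_m,u]/(s_1)$, where $u$ is a weight of $\D$. Let $\K'=\K^{(2)}(x_1,\dots,x_m)$, which is the kernel of $\partial/\partial u$. Then $\partial z/\partial u$ is a nonzero element of $\K'$, so $\K=\K'\oplus z\K'$.

The space $\bar S^1\K^{(2)}$ is spanned by the $x_i\in\K'$ and by
$$\sum_\chi\chi\,(z/\chi)^2=z\,\partial z/\partial u\in z\K' .$$
Hence $M_\K=M'\oplus M''$, where $M'$ and $M''$ are the images of the odd parts of $\K'$ and $z\K'$. The space $M'$ is spanned by $R'^{\,\od}$. Its dimension is $2^{m-2}-(m-1)$, that is, $4$ for $n=11$ and $11$ for $n=12$. By \eqref{e:rho}, $\rho I(f)$ and $\rho\hat\eta_j$ lie in $M''$.

\subsection*{The group $\Spin_{12}$.}
The image under $\rho$ of $N^\od\supset\tau(R'^{\,\od})$ spans $M'$. So the eleven generators of Proposition \ref{p:upper} are a basis over $P/2$, and $\rho$ is injective on $N^\od$. With Proposition \ref{p:even}, this gives part (2) of Theorem A.

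The pair $(\rho,\kappa_2)$ is injective on $N$ and kills products of torsion classes. So $N\cdot\Tors=0$. Since $\tau\Lambda$ also annihilates $N$, the module structure is as stated. Finally, consider
$$(P+\tau\Lambda)\oplus\ker\kappa_2\oplus\big(C^\od\cap\rho^{-1}M''\big).$$
It is a subring, because its torsion part is stable under $P$ and contains all products of torsion classes. It is complementary to $N$, by \eqref{e:free}, \eqref{e:gen} and Proposition \ref{p:even}. This proves part (3).

\subsection*{The group $\Spin_{11}$.}
Let $G'=\Spin_{11}$ be the stabilizer of $v=e_6-f_6$. It contains $g$, and its map $\rho$ is obtained from that of $G$ by setting $x_6=0$. By \S\ref{s:prelim}, each $CH^*_{G'}O_k$ is a quotient of $CH^*_GO_k$. We note which classes die.
\begin{itemize}
\item On $O_0$, the classes $c_{12}$ and $\omega$ vanish, since $q(v)\ne0$. So do the $\tr(s_6f)$, since the component of $v$ in $U$ is nowhere zero on the double cover. Restriction to $\SL_5$ then shows, as in Proposition \ref{p:open}, that there is no torsion in even degree. The odd part is generated by the transfers of the first four monomials in \eqref{e:eleven}.
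\item On $O_2$, the class $b$ is supported on the locus where $v\perp E$. There $v$ gives a non-isotropic section of $E^\perp/E$, which reduces $\Spin_7$ to $\mathbf G_2$. So $b\xi=bd_8=0$.
\item On $O_3$, pairing with $v$ shows that $s_6=0$.
\end{itemize}

Let $x\in N_{11}$. After subtracting a $P$-combination of the restrictions of
\begin{equation}\label{e:four}
\tau(s_5),\quad\tau(s_2s_5),\quad\tau(s_2s_3s_4),\quad\tau(s_2s_4s_5),
\end{equation}
we may assume that $x$ vanishes on $O_0$. On $O_{\le2}$ it is then the image of $i_{2*}\phi$ for some $\phi\in C_7[b]$.

Extend $i_{2*}\phi$ to $\tilde x\in C_{12}$. Its restriction to $G'$ differs from $x$ by some $I(f)$ and a multiple of $c$, so $\clb\,\tilde x\in(w_{12},\theta,c)$. Restricting to $L$, we see that $d_7\clb(\phi)$ is divisible by $b\sigma_4$. Hence
$$\phi\in bd_8\,C_7[b]+\cK_7[b].$$
By Lemma \ref{l:O2} and the second point above, $x$ vanishes on $O_{\le2}$. So $x=I(f)+cx'$ with $f$ free of $s_6$. Lemmas \ref{l:H} and \ref{l:div}(b) give $x\in cN_{11}$.

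Thus the four classes \eqref{e:four} generate $N_{11}$. Their images under $\rho$ must span $M'$, so they are a basis, and $\rho$ is injective on $N_{11}$. As before, $N_{11}\cdot\Tors=0$. The formulas \eqref{e:rho} specialize to $x_6=0$, so the restrictions of the odd classes $I(f)$ and $\hat\eta_j$ lie in $\rho^{-1}M''$. By \eqref{e:gen}, the subring
$$(P+\tau\Lambda)\oplus\Tors^\ev\oplus\big(C^\od\cap\rho^{-1}M''\big)$$
is complementary to $N_{11}$. This completes the proof of Theorem A. \qed

\begin{thebibliography}{99}
\bibitem{Ba} S. Baek, \emph{The Chow characteristic image of Spin(10) via the affine cone over the spinor variety}, arXiv:2607.23729.
\bibitem{BW} D. Benson and J. Wood, \emph{Integral invariants and cohomology of $BSpin(n)$}, Topology 34 (1995).
\bibitem{Du} H. Duan, \emph{The characteristic classes and Weyl invariants of Spinor groups}, arXiv:1810.03799.
\bibitem{Df} J. Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv. 56 (1981).
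\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{Gu} P. Guillot, \emph{The Chow rings of $G_2$ and $Spin(7)$}, J. reine angew. Math. 604 (2007); version with addendum, arXiv:math/0508122.
\bibitem{Ig} J.-I. Igusa, \emph{A classification of spinors up to dimension twelve}, Amer. J. Math. 92 (1970).
\bibitem{Ka1} N. Karpenko, \emph{On characteristic classes modulo torsion for spin groups}, available on the author's web page.
\bibitem{Ka2} N. Karpenko, \emph{Filtrations on the representation ring of an affine algebraic group}, available on the author's web page.
\bibitem{Ko} A. Kono, \emph{On the integral cohomology of $BSpin(n)$}, J. Math. Kyoto Univ. 26 (1986).
\bibitem{KY} A. Kono and N. Yagita, \emph{Brown--Peterson and ordinary cohomology theories of the classifying spaces of compact Lie groups}, Trans. Amer. Math. Soc. 339 (1993).
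\bibitem{Mo} L. A. Molina Rojas, \emph{The Chow ring of the classifying space of $Spin_8$}, PhD thesis, Universit\`a Roma Tre.
\bibitem{MV} L. A. Molina Rojas and A. Vistoli, \emph{On the Chow rings of classifying spaces for classical groups}, Rend. Sem. Mat. Univ. Padova 116 (2006).
\bibitem{Qu} D. Quillen, \emph{The mod 2 cohomology rings of extra-special 2-groups and the spinor groups}, Math. Ann. 194 (1971).
\bibitem{To1} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67 (1999).
\bibitem{To2} B. Totaro, \emph{The torsion index of the spin groups}, Duke Math. J. 129 (2005).
\bibitem{Ve} G. Vezzosi, \emph{On the Chow ring of the classifying stack of $PGL_{3,\mathbb C}$}, J. reine angew. Math. 523 (2000).
\bibitem{Ya} N. Yagita, \emph{Note on restriction maps of Chow rings to Weyl group invariants}, arXiv:1605.02682.
\end{thebibliography}

\end{document}
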